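\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}_u}

\title[A short proof of the Decoupling Lemma]{A short proof of the Decoupling Lemma for the minimal surface system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimler's Decoupling Lemma states that the components of an $M$-Lipschitz viscosity solution to the minimal surface system satisfy the homogeneous Pucci inequalities with ellipticity constants $(1+M^2)^{-1}$ and $1$. The original proof rests on Savin's Allard theorem and on Santilli's Lusin theorem for the normal bundle of an $(n,0)$-set. We give a one-page proof, with the same constants, that uses neither. Its only tool is the classical fact that the maximum point of a linearly tilted function is almost everywhere differentiable in the tilt, and we include a proof of this fact. The argument also removes Savin's theorem from the proof that 2D Lipschitz viscosity solutions are analytic.
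\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, and let $u=(u^1,\dots,u^m):\Omega\to\R^m$ be a Lipschitz map with graph
\[
\G:=\{(x,u(x)):x\in\Omega\}\subset\R^{n+m}.
\]
When $u$ is $C^2$, the graph is a minimal submanifold exactly when $u$ solves the \emph{minimal surface system} (MSS)
\begin{equation}\label{eq:MSS}
g^{ij}u^\beta_{x_ix_j}=0\quad\text{for }\beta=1,\dots,m,\qquad (g^{ij}):=(I+Du^TDu)^{-1}.
\end{equation}

Savin \cite{Sa18} used the maximum principle to give \eqref{eq:MSS} a meaning for nonsmooth maps. By an \emph{$n$-plane} we mean an $n$-dimensional linear subspace $T\subset\R^{n+m}$. For a symmetric matrix $X$ we write $\tr_TX:=\sum_i\tau_i\cdot X\tau_i$, where $\tau_1,\dots,\tau_n$ is any orthonormal basis of $T$. A $C^2$ function $H$ on an open subset of $\R^{n+m}$ is a \emph{comparison function} if, at each point, $\tr_TD^2H>0$ for every $n$-plane $T\perp\nabla H$. The map $u$ is a \emph{viscosity solution} to the MSS if $\G$ never touches a level set $\{H=c\}$ of a comparison function from the side $\{H\le c\}$.

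The definition allows vertical planes $T$ even when $u$ is Lipschitz, so it does not visibly retain the uniform ellipticity of \eqref{eq:MSS}. Dimler recently showed that it does \cite[Lemmas 1.1 and 3.1]{Dim26}. The purpose of this paper is to give a short, self-contained proof of that result.

\begin{lemma}[Decoupling Lemma]\label{lem:decoupling}
Let $u:\Omega\to\R^m$ be a viscosity solution to the MSS with $\Lip u\le M$, and set $\lambda_M:=(1+M^2)^{-1}$. Then every component $u^\beta$ satisfies
\[
\mathcal M^-_{\lambda_M,1}(D^2u^\beta)\le0\le\mathcal M^+_{\lambda_M,1}(D^2u^\beta)\quad\text{in }\Omega
\]
in the viscosity sense, where $\mathcal M^\pm$ are the Pucci operators \eqref{eq:pucci}.
\end{lemma}

The proof in \cite{Dim26} adds a small linear function $a\cdot q$ to a test function $H(q)$ and shows that, for almost every tilt $a$, the maximum over $\G$ is attained where the graph is smooth. This takes two substantial theorems. Savin's Allard theorem \cite{Sa18} implies that $\G$ is smooth outside a closed $\mathcal H^n$-null set. Santilli's Lusin theorem \cite[Theorem 3.8]{San20}, which builds on a theory of curvature for arbitrary closed sets, implies that the generalized normal bundle over this set is null as well.

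We keep Dimler's tilt, a device familiar from the ABP estimate and from Jensen's lemma \cite[Lemma A.3]{CIL92}, but we differentiate the maximum point $p(a)$ instead of the solution. The map $a\mapsto p(a)$ is monotone, hence differentiable almost everywhere, for reasons unrelated to the MSS. Let $V$ be the image of $Dp(a)$. Vectors in $V$ are limits of rescaled chords of $\G$, so they have slope at most $M$. Moreover, $p(a)$ remains a local maximum when any multiple of the squared distance to $p(a)+V$ is added to the test function. This forces the plane supplied by the viscosity condition into $V$, and the lemma follows. No regularity theory, normal bundle or estimate of the singular set is involved.

Two earlier ideas are close to this argument. Large convex quadratics are used to constrain the test plane in \cite[Lemma 2.1]{Sa18}, for nearly affine solutions, and in \cite[Proposition 2.9]{Dim26}. Santilli \cite{San18,San20} uses the maximum principle to bound from below the rank of the approximate differential of the nearest point projection, and proves a trace inequality on its image. Step 2 in Section \ref{sec:proof} is a counterpart of that step for the map $p$, where it reduces to the elementary inequality \eqref{eq:key}.

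We also record how two consequences from \cite{Dim26} follow. The proof of the first no longer needs Savin's theorem.

\begin{theorem}[2D Regularity]\label{thm:2d}
If $n=2$, every Lipschitz viscosity solution to the MSS in $\Omega$ is analytic in $\Omega$.
\end{theorem}

\begin{proposition}[Harnack Inequality]\label{prop:harnack}
Let $u$ be as in Lemma \ref{lem:decoupling}, let $L:\R^{n+m}\to\R$ be affine, and put $w(x):=L(x,u(x))$. If $w\ge0$ in a ball $B_{2r}\subset\Omega$, then $\sup_{B_r}w\le C(n,M)\inf_{B_r}w$.
\end{proposition}

\begin{remark}
The partial regularity and boundary regularity theorems \cite[Theorems 1.3 and 1.6]{Dim26} are deduced there from the statement of Lemma \ref{lem:decoupling}, the scalar theory and Savin's theorem. Those deductions are unchanged, and we do not repeat them.
\end{remark}

Section 2 isolates the property of viscosity solutions that we use and proves that $p$ is differentiable almost everywhere. Section 3 proves the Decoupling Lemma and the two consequences. Section 4 contains two further observations on the argument.

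\section{Preliminaries}

\subsection{Viscosity solutions}
We use only the following property of a viscosity solution $u$.

\begin{itemize}
\item[(V)] If $G$ is $C^2$ near $q\in\G$, the restriction $G|_{\G}$ has a local maximum at $q$, and $\nabla G(q)\ne0$, then $\tr_TD^2G(q)\le0$ for some $n$-plane $T$.
\end{itemize}

Indeed, if all these traces were positive at $q$, they would be positive near $q$ by compactness of the Grassmannian. Then $G$ would be a comparison function near $q$ whose level set is touched by $\G$ from the side $\{G\le G(q)\}$.

\begin{remark}
Property (V) says that $\G$ is an $(n,0)$-set in the sense of White \cite{Wh16}. It also holds if the definition is phrased with test functions on all of $\R^{n+m}$, as in \cite{Dim26}. In that case one tests with $\chi\,(G-G(q))-(1-\chi)$, where $0\le\chi\le1$ is a cutoff with small support that equals $1$ near $q$.
\end{remark}

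\subsection{Contact maps}
In this subsection $K\subset\R^N$ is any nonempty compact set and $H:K\to\R$ is any continuous function.

\begin{definition}[Contact Map]
For $a\in\R^N$, set $H_a(q):=H(q)+a\cdot q$. A \emph{contact map} for $H$ on $K$ is a map $p:\R^N\to K$ such that $p(a)$ maximizes $H_a$ over $K$ for every $a$.
\end{definition}

For $q\in K$ and $a,h\in\R^N$, maximality of $p(a+h)$ and then of $p(a)$ gives
\[
H_a(q)+h\cdot q\le H_a(p(a+h))+h\cdot p(a+h)\le H_a(p(a))+h\cdot p(a+h).
\]
That is,
\begin{equation}\label{eq:key}
H_a(q)-H_a(p(a))\le h\cdot\big(p(a+h)-q\big).
\end{equation}

The next lemma is classical. It is a form of Alexandrov's theorem for the convex function $a\mapsto\max_KH_a$, and a special case of Mignot's theorem that monotone maps are differentiable almost everywhere \cite{Mi76}. For completeness we give the standard proof by Minty's change of variables (compare \cite{AA99} and \cite[Appendix]{CIL92}). It uses three textbook facts \cite[Chapter 3]{EG15}: a Lipschitz map from a subset of $\R^N$ to $\R^N$ extends to a Lipschitz map $J$ on $\R^N$; such a $J$ is differentiable almost everywhere; and $\mathcal L^N(J(E))\le\int_E|\det DJ|$ for measurable $E$.

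\begin{lemma}\label{lem:contact}
Every contact map is differentiable at almost every $a\in\R^N$.
\end{lemma}

\begin{proof}
Adding $H_a(p(b))\le H_a(p(a))$ and $H_b(p(a))\le H_b(p(b))$ gives $(b-a)\cdot(p(b)-p(a))\ge0$. Hence $y(a):=a+p(a)$ satisfies $|y(b)-y(a)|\ge|b-a|$, and there is a Lipschitz map $J:\R^N\to\R^N$ with $J(y(a))=a$ for all $a$. Let $E$ be the set where $J$ does not have an invertible derivative. Then $J(E)$ is null. The function $f(a):=\max_KH_a$ is Lipschitz, so it suffices to consider points $a\notin J(E)$ at which $f$ is differentiable.

If $q$ maximizes $H_a$, then $f(b)\ge f(a)+(b-a)\cdot q$ for all $b$, so $q=\nabla f(a)$. Every limit point of $p(b)$ as $b\to a$ maximizes $H_a$. Thus $p$ and $y$ are continuous at $a$. Since $y(a)\notin E$, the matrix $S:=DJ(y(a))$ exists and is invertible, and
\[
b-a=S\big(y(b)-y(a)\big)+o\big(|y(b)-y(a)|\big)\quad\text{as }b\to a.
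\]
This gives first $|y(b)-y(a)|=O(|b-a|)$ and then $y(b)-y(a)=S^{-1}(b-a)+o(|b-a|)$. So $y$, and therefore $p$, is differentiable at $a$.
\end{proof}

\section{The Decoupling Lemma and its consequences}

For $0<\lambda\le\Lambda$ and a symmetric $n\times n$ matrix $X$, the \emph{Pucci operators} are
\begin{equation}\label{eq:pucci}
\mathcal M^+_{\lambda,\Lambda}(X):=\sup_{\lambda I\le B\le\Lambda I}\tr(BX),\qquad
\mathcal M^-_{\lambda,\Lambda}(X):=\inf_{\lambda I\le B\le\Lambda I}\tr(BX),
\end{equation}
with $B$ symmetric. A function $\varphi$ that is $C^2$ near $x_0$ \emph{touches $v$ from above} at $x_0$ if $\varphi\ge v$ near $x_0$ and $\varphi(x_0)=v(x_0)$. Touching from below is defined symmetrically. A continuous function $v$ satisfies the \emph{homogeneous Pucci inequalities} in the viscosity sense if $\mathcal M^+_{\lambda,\Lambda}(D^2\varphi(x_0))\ge0$ whenever $\varphi$ touches $v$ from above at $x_0$, and $\mathcal M^-_{\lambda,\Lambda}(D^2\varphi(x_0))\le0$ whenever $\varphi$ touches $v$ from below at $x_0$.

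We prove the Decoupling Lemma in the following more precise form, in which $\|\cdot\|$ is the operator norm.

\begin{lemma}\label{lem:decoupling2}
Let $u:\Omega\to\R^m$ be a viscosity solution to the MSS with $\Lip u\le M$, and let $e\in\R^m$ be a unit vector. If $\varphi$ touches $e\cdot u$ from above at $x_0\in\Omega$, then there is an $m\times n$ matrix $A$ with $\|A\|\le M$ such that
\begin{equation}\label{eq:goal}
\tr\big((I+A^TA)^{-1}D^2\varphi(x_0)\big)\ge0.
\end{equation}
If $u$ is $C^1$, one can take $A=Du(x_0)$.
\end{lemma}

The statements in the introduction follow quickly, so we derive them first.

\begin{proof}[Proof of Lemma \ref{lem:decoupling}]
If $\|A\|\le M$, then $\lambda_MI\le(I+A^TA)^{-1}\le I$. So \eqref{eq:goal} gives $\mathcal M^+_{\lambda_M,1}(D^2\varphi(x_0))\ge0$. If $\varphi$ touches $e\cdot u$ from below, then $-\varphi$ touches $(-e)\cdot u$ from above, and \eqref{eq:goal} gives $\mathcal M^-_{\lambda_M,1}(D^2\varphi(x_0))\le0$. Thus $e\cdot u$ satisfies both inequalities for every unit vector $e$, and in particular for the coordinate vectors.
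\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:harnack}]
The function $w$ is an affine function plus a nonnegative multiple of some $e\cdot u$, so it satisfies the same Pucci inequalities. The claim is then the Krylov--Safonov Harnack inequality for nonnegative solutions of these inequalities \cite[Theorem 4.3]{CC95}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
We use the same scalar input as \cite{Dim26}: in the plane, a function satisfying the homogeneous Pucci inequalities is locally $C^{1,\alpha}$ for some $\alpha\in(0,1)$ (\cite[Theorem 12.4]{GT01} together with \cite{Je96}). Hence $u\in C^{1,\alpha}_{\mathrm{loc}}$ and $g^{ij}\in C^{\alpha}_{\mathrm{loc}}$. In a disc $B\subset\subset\Omega$, Schauder theory \cite[Theorem 6.13]{GT01} provides $v\in C^{2,\alpha}_{\mathrm{loc}}(B)\cap C^0(\overline B)$ with $g^{ij}v_{x_ix_j}=0$ in $B$ and $v=u^\beta$ on $\partial B$.

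If $\pm(u^\beta-v)+\varepsilon|x|^2$ had an interior maximum for some $\varepsilon>0$, the last assertion of Lemma \ref{lem:decoupling2} would give $-2\varepsilon\sum_ig^{ii}\ge0$ there, which is false. Letting $\varepsilon\to0$ shows that $u^\beta=v$. So $u$ is a $C^{2,\alpha}_{\mathrm{loc}}$ solution of the analytic elliptic system \eqref{eq:MSS}, and such solutions are analytic by Morrey's theorem \cite{Mo58}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:decoupling2}}\label{sec:proof}
Adding $|x-x_0|^4$ to $\varphi$ does not change $D^2\varphi(x_0)$. We may therefore assume that $\varphi$ is $C^2$ near a closed ball $\overline{B_r(x_0)}\subset\Omega$ and that $\varphi>e\cdot u$ on this ball except at $x_0$. Set
\[
H(x,z):=e\cdot z-\varphi(x),\qquad K:=\{(x,u(x)):x\in\overline{B_r(x_0)}\},
\]
and let $p(a)=(x(a),u(x(a)))$ be a contact map for $H$ on $K$. As $a\to0$, every limit point of $p(a)$ maximizes $H$ on $K$, so $x(a)\to x_0$. By Lemma \ref{lem:contact}, there are arbitrarily small $a\in\R^{n+m}$ such that $|a|<1$, $x(a)\in B_r(x_0)$, and $p$ is differentiable at $a$. Fix such an $a$, and let
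\[
V:=\im Dp(a),\qquad P:=\text{the orthogonal projection of $\R^{n+m}$ onto }V^\perp.
\]

\medskip
\noindent\emph{Step 1: The subspace $V$ has slope at most $M$.}
Since $\Lip u\le M$, the difference of any two points of $K$ lies in the closed cone
\[
\mathcal C_M:=\{(\xi,\zeta)\in\R^n\times\R^m:|\zeta|\le M|\xi|\}.
\]
Hence $Dp(a)h=\lim_{s\to0^+}s^{-1}\big(p(a+sh)-p(a)\big)\in\mathcal C_M$ for every $h$. That is, $V\subset\mathcal C_M$.

\medskip
\noindent\emph{Step 2: There is an $n$-plane $T\subset V$ with $\tr_TD^2H(p(a))\le0$.}
Fix $t>0$. Given $q\in K$, take $h:=tP(q-p(a))$ in \eqref{eq:key}. Then $h\cdot(q-p(a))=|h|^2/t$. Also $h\perp V$, so $h\cdot Dp(a)h=0$ and therefore $h\cdot(p(a+h)-p(a))=o(|h|^2)$ as $h\to0$. For $q\in K$ sufficiently close to $p(a)$, we obtain
\[
H_a(q)-H_a(p(a))\le o(|h|^2)-\frac{|h|^2}{t}\le-\frac{|h|^2}{2t}=-\frac t2\,|P(q-p(a))|^2.
\]
Since $K$ is a neighborhood of $p(a)$ in $\G$, the restriction to $\G$ of
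\[
G_t(q):=H_a(q)+\frac t2\,|P(q-p(a))|^2
\]
has a local maximum at $p(a)$. The gradient $\nabla G_t(p(a))=(-\nabla\varphi(x(a)),e)+a$ is nonzero because $|a|<1$. By (V), there is an $n$-plane $T_t$ with
\begin{equation}\label{eq:penalty}
\tr_{T_t}D^2H(p(a))+t\,\tr_{T_t}P\le0.
\end{equation}
As $P\ge0$, this implies
\[
\tr_{T_t}D^2H(p(a))\le0\qquad\text{and}\qquad0\le\tr_{T_t}P\le\frac nt\,\|D^2H(p(a))\|.
\]
Along a sequence $t\to\infty$, the planes $T_t$ converge to an $n$-plane $T$ with $\tr_TD^2H(p(a))\le0$ and $\tr_TP=0$. Since $\tr_TP=\sum_i|P\tau_i|^2$ for an orthonormal basis $\tau_i$ of $T$, we have $T\subset\ker P=V$.

\medskip
\noindent\emph{Step 3: Compute the trace.}
By Steps 1 and 2, $T\subset\mathcal C_M$. So $T$ projects injectively, hence bijectively, to $\R^n$, and it is the graph of a linear map $A_a$ with $\|A_a\|\le M$. Put $g_a:=I+A_a^TA_a$. If $\xi_1,\dots,\xi_n$ are the columns of $g_a^{-1/2}$, the vectors $(\xi_i,A_a\xi_i)$ form an orthonormal basis of $T$. Therefore
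\[
\tr\big(g_a^{-1}D^2\varphi(x(a))\big)=\sum_{i=1}^n\xi_i\cdot D^2\varphi(x(a))\,\xi_i=-\tr_TD^2H(p(a))\ge0.
\]
Now let $a\to0$ through tilts as above, along a sequence for which $A_a$ converges to some $A$. This proves \eqref{eq:goal}.

Finally, if $u$ is $C^1$, the chain rule shows that $V$ lies in the graph of $Du(x(a))$. Hence $A_a=Du(x(a))$ and $A=Du(x_0)$. \qed

\section{Discussion}

The main intermediate step in \cite{Dim26} is that generic tilts make contact at regular points. We did not need this, but differentiability of $u$ at the contact point can be read off afterwards. The cone $\mathcal C_M$ contains no subspace of dimension greater than $n$, so $V=T$ in the proof above. Choose a linear map $R:\R^n\to\R^{n+m}$ with $Dp(a)R\xi=(\xi,A_a\xi)$. The points
\[
p(a+R\xi)=p(a)+(\xi,A_a\xi)+o(|\xi|)
\]
lie on $\G$, and $u$ is Lipschitz, so $u(x(a)+\xi)=u(x(a))+A_a\xi+o(|\xi|)$. Thus $V$ is the tangent plane to $\G$ at $p(a)$.

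The proof also applies to $M$-Lipschitz graphs that are $(n,\kappa)$-sets in the sense of \cite{Wh16}, for which the inequality in (V) reads $\tr_TD^2G(q)\le\kappa|\nabla G(q)|$. The right side of \eqref{eq:penalty} becomes $\kappa|\nabla H_a(p(a))|$. This does not depend on $t$, so the limit plane still lies in $V$. Since $|\nabla\varphi(x_0)|\le M$, the conclusion is that
\[
\mathcal M^+_{\lambda_M,1}(D^2u^\beta)\ge-\kappa\sqrt{1+M^2},\qquad
\mathcal M^-_{\lambda_M,1}(D^2u^\beta)\le\kappa\sqrt{1+M^2}
\]
in the viscosity sense.

\end{document}
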